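\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\bo}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\nab}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\hal}{\tfrac12}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\mathsf d}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\md}{\mathfrak d}
\newcommand{\ee}{\mathrm e}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lem}{Lemma}[section]
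\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title{Ginzburg-Landau vortices with pinning and strong currents:\\ general data, collisions and boundary exits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the mixed heat and Schr\"odinger Ginzburg-Landau system in a bounded planar domain, with magnetic field, a pinning potential and a boundary current of size $|\log\ep|$. Serfaty and Tice found the limiting law of its vortices for well-prepared data with degrees $\pm1$, up to the first collision or exit. We remove these restrictions. For arbitrary data of energy $O(|\log\ep|)$, the limit consists for all time of a decaying diffuse energy and finitely many vortices. Vortices may disappear but are never created, even at the boundary. Each one obeys the Serfaty-Tice law with its degree replaced by the mean degree of the vortices at the same point, plus an outward force if it lies on the boundary. Under weak conditions on the data, the original law holds for all time for almost all initial positions. We also show that the limit is not unique after a collision: a pair can stay bound for a prescribed time and then separate.
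\end{abstract}

\noindent{\bf keywords:} Ginzburg-Landau, vortex dynamics, pinning, applied current, ill-prepared data, collisions

\section{Introduction}

\subsection{The model}

This paper concerns the vortices of a two-dimensional superconductor that contains impurities and carries a strong current. Let $\om\subset\mathbb R^2$ be smooth, bounded and simply connected, with outer normal $\nu$, and put $L=|\log\ep|$. The system is
\begin{equation}\label{tdgl}
\begin{cases}
(\alpha+i\beta L)(\dt u+i\Phi u)=\Delta_Au+\ep^{-2}u(b-|u|^2)&\text{in }\om,\\
\sigma(\dt A+\nab\Phi)=\nab^\perp\curl A+(iu,\nab_Au)&\text{in }\om,\\
\curl A=LH,\qquad \nab_Au\cdot\nu=iuLJ\cdot\nu&\text{on }\bo .
\end{cases}
\end{equation}
The unknowns are the complex order parameter $u$ and the electromagnetic potentials $A,\Phi$. We write $\nab_A=\nab-iA$, $X^\perp=(-X_2,X_1)$ and $(z,z')=\operatorname{Re}(z\bar z')$. The constants $\alpha,\sigma>0$ and $\beta\in\mathbb R$ are fixed. So are the smooth function $b>0$ on $\bar\om$, which describes the impurities, and the smooth boundary data $H,J$, which describe the applied field and current. At the strength $L$ chosen in \eqref{tdgl}, the force of the current on a vortex is comparable to the pinning force.

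As in \cite{st}, we work with smooth solutions and rely on the Cauchy theory at fixed $\ep$ (see \cite{tice} and \cite[Section 1.1]{st}). In the Lorentz gauge the system is semilinear parabolic. Its $H^1$ solutions are global, smooth for $t>0$, and continuous with respect to the data. These facts are used only to construct examples.

\subsection{Previous work}

Motion laws for finitely many vortices go back to Lin \cite{lin} and Jerrard-Soner \cite{js} for the heat flow. The magnetic field was included by Spirn \cite{spirn} and a boundary current by Tice \cite{tice}; for mixed flows see for instance Miot \cite{miot}. The full system \eqref{tdgl} was treated by Serfaty and Tice \cite[Theorem 1.1]{st}. They assume that the initial vortices have degrees $\pm1$ and that the energy exceeds its least possible value by $o(L)$. They then derive the motion law until two vortices meet or one reaches $\bo$. Related results for well-prepared data cover the Gross-Pitaevskii equation in an inhomogeneous background \cite{jsm}, convective forcing \cite{chu}, and mean-field limits in the plane \cite{ds}. For the mixed flow without field, pinning or current, Kurzke-Melcher-Moser-Spirn \cite{kmms} allow an excess energy $O(1)$, again up to the first collision or exit.

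General data and collisions are understood for the heat flow without field, pinning or current, through the work of Bethuel-Orlandi-Smets \cite{bos1,bos2,bos3} and Serfaty \cite{s1,s2}. There the energy decreases, the maximum principle is available, and the vortices move on the slower time scale of their mutual interaction. None of this is true of \eqref{tdgl}.

With a current, exits are common, since the vortices are driven across the sample. Tice \cite{tice} observes that his analysis does not prevent an exiting vortex from being replaced by a new one elsewhere on $\bo$. Iyer and Spirn \cite{is} prove that a vortex very close to $\bo$ is annihilated by the gauged heat flow, and leave open whether the sample then stays free of vortices.

\subsection{Main results and interpretation}

We use the change of unknowns of \cite[Section 2]{st}. It is shown there that linear elliptic problems define smooth $\phi_0,\psi_0,X_0$, independent of $\ep$, such that $Z=\nab\psi_0-X_0$ satisfies
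\[
bZ=\sigma\nab\phi_0-\nab^\perp\curl X_0,\qquad \diverge(bZ)=\alpha b\phi_0\qquad\text{in }\om,
\]
with $\curl X_0=H$, $X_0\cdot\nu=0$ and $Z\cdot\nu=J\cdot\nu$ on $\bo$. In the gauge $\Phi=L\phi_0$, set $v=b^{-1/2}\ee^{-iL\psi_0}u$ and $B=A-LX_0$. The energy density, energy and vorticity are
\[
e_\ep=\frac b2|\nab_Bv|^2+\frac{b^2}{4\ep^2}(1-|v|^2)^2+\frac12|\curl B|^2,\quad F_\ep=\io e_\ep,\quad \mu_\ep=\curl\big((iv,\nab_Bv)+B\big).
\]
Our only standing hypothesis on the data is that, for some constant $K$,
\begin{equation}\label{data}
F_\ep(0)\le KL .
\end{equation}

\begin{thm}\label{main}
Consider solutions of \eqref{tdgl} satisfying \eqref{data}. Every sequence $\ep\to0$ has a subsequence for which there are $n\ge0$, signs $d_k=\pm1$, lifetimes $T_k\in(0,\infty]$, Lipschitz curves $a_k:[0,T_k)\to\bar\om$ for $1\le k\le n$, and a nonnegative $e_*\in C([0,\infty);L^1(\om))$, with the following properties.
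\begin{enumerate}
\item For every $t\ge0$, $\mu_\ep(t)\to2\pi\sum_{T_k>t}d_k\delta_{a_k(t)}$ in $\mathcal D'(\om)$, and $e_\ep(t)/L$ converges weakly to a measure $\omega(t)$ on $\bar\om$. For $t\notin\{0,T_1,\dots,T_n\}$,
\begin{equation}\label{quant}
\omega(t)=\pi\sum_{T_k>t}b(a_k(t))\,\delta_{a_k(t)}+e_*(t)\,dx .
\end{equation}
At $t=0$ this holds with $\ge$ in place of $=$. Moreover $\io e_*(t)\le K\ee^{-ct}$, where $c>0$ depends only on $b$ and $\sigma$.
\item Let $\theta_k(t)\in[-1,1]$ be the mean of $d_l$ over all $l$ with $T_l>t$ and $a_l(t)=a_k(t)$. For a.e.\ $t<T_k$,
\begin{equation}\label{law}
\alpha\dot a_k+\theta_k\beta\,\dot a_k^\perp=-2\theta_kZ^\perp(a_k)-\nab\log b(a_k)+\lambda_k\nu(a_k),
\end{equation}
where $\lambda_k(t)\ge0$ and the last term is absent when $a_k(t)\in\om$.
\item The vortices that disappear at a given time at a given point of $\om$ have total degree zero.
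\end{enumerate}
\end{thm}

For $\theta\in[-1,1]$ define the vector field $U_\theta$ by
\[
\alpha U_\theta+\theta\beta U_\theta^\perp=-2\theta Z^\perp-\nab\log b .
\]
The law of \cite{st} is $\dot a_k=U_{d_k}(a_k)$. The next theorem gives conditions under which it describes the whole evolution.

\begin{thm}\label{second}
Assume \eqref{data}, and that $\mu_\ep(0)\to2\pi\sum_im_i\delta_{y_i^0}$ in $\mathcal D'(\om)$ with distinct $y_i^0\in\om$ and nonzero integers $m_i$. Assume one of the following.
\begin{itemize}
\item[(A)] The quantity $\lim_{r\to0}\limsup_{\ep\to0}(\pi b(x)L)^{-1}\int_{B(x,r)\cap\om}e_\ep(0)$ is less than $|m_i|+2$ at $x=y_i^0$, less than $2$ at the other points of $\om$, and less than $1$ on $\bo$.
\item[(B)] All $m_i=\pm1$, and $\|\mu_\ep(0)-2\pi\sum_im_i\delta_{y_i^\ep}\|_{(C^{0,1}_c(\om))^*}\le\ep^{s_*}$ for some $s_*>0$ and some points $y_i^\ep\to y_i^0$.
\end{itemize}
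Let $y_i$ solve $\dot y_i=U_{\sgn m_i}(y_i)$, $y_i(0)=y_i^0$, up to the time $t_i\le\infty$ when it reaches $\bo$. Let $T^*\le\infty$ be the first time when two curves of opposite signs meet, or one reaches $\bo$ tangentially. Then
\begin{equation}\label{conv}
\mu_\ep(t)\to2\pi\sum_{t_i>t}m_i\delta_{y_i(t)}\quad\text{in }(C^2_c(\om))^*,\ \text{locally uniformly in }t\in[0,T^*).
\end{equation}
For Lebesgue almost every $(y_i^0)$ we have $T^*=\infty$. If $T^*=\infty$ and the curves that never exit tend to distinct asymptotically stable equilibria in $\om$, then \eqref{conv} is uniform on $[0,\infty)$.
\end{thm}

The well-prepared data of \cite{st} satisfy (A). Condition (A) also allows any degrees and any diffuse excess energy of order $L$, and (B) does not restrict the energy beyond \eqref{data}. The last assertion says that pinned vortices stay pinned on every time scale. It also says that once all vortices have left, the vorticity stays $o(1)$ forever.

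One might expect the law $\dot a_k=U_{d_k}(a_k)$ to hold with no exceptions. This is false, and both new features of \eqref{law} occur.

\begin{thm}\label{third}
\begin{enumerate}
\item Let $y_\pm$ be integral curves of $U_{\pm1}$ in $\om$ that first meet at a time $t_c>0$, at a point where $U_1\ne U_{-1}$. There is $T>t_c$ such that, for every $t_1\in[t_c,T)$, some well-prepared data with vortices of degrees $\pm1$ at $y_\pm(0)$ have the following limit. The vortices follow $y_\pm$ until $t_c$, travel together with velocity $U_0$ until $t_1$, and then separate along $U_{\pm1}$.
\item If $U_1\cdot\nu<0$ and $U_{-1}\cdot\nu\neq0$ at some point of $\bo$, then for some data the limit is a single vortex that stays on $\bo$, with $\lambda_1>0$, for a positive time and then disappears.
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}
\item In Theorem \ref{third}(1) the limiting vorticity vanishes on $[t_c,t_1]$ and then reappears. This is why Theorem \ref{main} must follow vortices that the vorticity does not see, and why it needs a subsequence.
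\item The thresholds in (A) cannot be raised. At a point where $U_1\neq U_{-1}$, insert an additional pair of vortices, placed so that the two fields pull the two signs apart, and let their distance tend to $0$ slowly. By Theorem \ref{second} and a diagonal argument, \eqref{conv} fails. The same happens for one vortex tending slowly to a boundary point where its velocity points inward. These examples also show that (B) needs some rate.
\item We do not claim that every evolution allowed by Theorem \ref{main} is attained, nor that the rate in (B) is optimal. Energies much larger than $L$ are not treated.
\end{enumerate}
\end{remark}

\subsection{Method of the proof}

In \cite{st} the mass of $\omega(t)$ at a vortex is found by a Gronwall argument that starts from well-preparedness. We find it from the equation at fixed time. At most times $v$ solves an elliptic Ginzburg-Landau equation with a moderate source term, and Pohozaev identities force the energy to be quantized. This mechanism, and the relation $(\sum d_i)^2=\sum d_i^2$ behind it, are due to Comte-Mironescu \cite{cm}, Bethuel-Orlandi-Smets \cite{bos2} and Serfaty \cite{s1}. Once the masses are known, we read \eqref{law} from the concentrated parts of the energy and momentum balances, as in \cite[Section 6]{st}.

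Most of the work is at the boundary. First, the power supplied by the current is controlled by the product estimate of \cite{ssprod}, which is an interior estimate, whereas $Z$ does not vanish on $\bo$. Testing the stress tensor with a holomorphic field, we show that vortices are seldom very close to $\bo$, and this extends the estimate to $\bar\om$. Second, a vortex could conceivably touch $\bo$ and return with the opposite sign. To exclude this we use a Hodge decomposition of the current, as in \cite{bos1,kmms}, and show by duality with the heat flow that moving vortices produce only $O(1)$ of phase energy. A vortex at distance $\ep^s$ from $\bo$ then has energy $\pi b(1-s)L$ and no reserve from which to gain more. It cannot move away from $\bo$, and it is absorbed. Annihilation results in this spirit for the heat flow are in \cite{bos1,s2,is}.

Section \ref{sec2} records the balance laws and Section \ref{sec3} the fixed-time estimates. Section \ref{sec4} bounds the energy and the phase. In Section \ref{sec5} we prove quantization and construct the trajectories. The three theorems are proved in Section \ref{sec6}.

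\section{Reformulating the equations}\label{sec2}

We drop the index $\ep$ and write
\begin{gather*}
\vr=|v|^2-1,\qquad W=\frac{b^2\vr^2}{4\ep^2},\qquad h=\curl B,\qquad j=(iv,\nab_Bv),\qquad q=(iv,\dt v),\\
p=b(\dt v,\nab_Bv),\qquad \zeta=\alpha b|\dt v|^2+\sigma|\dt B|^2,\qquad V=\nab q-\dt(j+B).
\end{gather*}
Put $f=\Delta\sqrt b/\sqrt b-L^2|Z|^2+\beta L^2\phi_0$ and $\kappa=-\hal\partial_\nu\log b$. By \cite[Lemma 2.4]{st},
\begin{equation}\label{eq}
\begin{cases}
(\alpha+i\beta L)\dt v=\Delta_Bv-\ep^{-2}b\vr v+(\nab\log b+2iLZ)\cdot\nab_Bv+fv&\text{in }\om,\\
\sigma\dt B=\nab^\perp h+bj+Lb\vr Z&\text{in }\om,\\
h=0,\qquad\nab_Bv\cdot\nu=\kappa v&\text{on }\bo.
\end{cases}
\end{equation}
We have $\mu=2(i\partial_1^Bv,\partial_2^Bv)-\vr h$ and $V=2(\dt v,i\nab_Bv)+\vr\,\dt B$, and
\begin{equation}\label{point}
\dt\mu+\curl V=0,\qquad|\mu|\le Ce,\qquad|V|+|p|+|h\,\dt B|\le C\sqrt{e\zeta}.
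\end{equation}
Until Proposition \ref{energy}, where it is proved, we assume
\begin{equation}\label{apriori}
\sup_{[0,T]}F+\int_0^T\!\io\zeta\le ML .
\end{equation}
Constants $C,c>0$ may depend on $M$ and on an upper bound for $T$; constants $C_0$ do not. The parameter $\ep$ is always small. We write $\|\cdot\|_r$ for the norm of $L^r(\om)$, $\|\cdot\|_\Lip$ for the $W^{1,\infty}$ norm, and $\dd(x)=\dist(x,\bo)$. Integrals over balls are restricted to $\om$. Set
\[
Y(t)=\Big(L+\io\zeta(t)\Big)^{1/2},\qquad\text{so that}\quad\int_0^TY^2\le CL .
\]
The function $|v|-1$ is $O(\ep\sqrt L)$ in $L^2$ and $O(\sqrt L)$ in $H^1$. By interpolation, the trace inequality and the second equation of \eqref{eq},
\begin{equation}\label{basic}
\begin{gathered}
\|\vr\|_2\le C\ep\sqrt L,\qquad\|\vr\|_{L^1(\bo)}\le C\sqrt{\ep L},\qquad\|v\|_6\le C,\\
\|j\|_{3/2}\le C\sqrt L,\qquad\|q\|_{3/2}+\|\nab h\|_{3/2}+\|h\|_6\le CY .
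\end{gathered}
\end{equation}
Finally, with $\tau=\nu^\perp$, define
\begin{gather*}
\TT=b\,\nab_Bv\otimes\nab_Bv-\big(\tfrac b2|\nab_Bv|^2+W\big)I,\qquad\ell=\tfrac b2|\nab_Bv\cdot\tau|^2+W\ \text{ on }\bo,\\
G=\alpha p-\hal\beta LbV-Lb\mu Z^\perp-(e+W-\hal h^2)\nab\log b-bhj^\perp .
\end{gather*}

\begin{lem}\label{balance}
The measure $\tilde e=(e-\hal bf\vr)\,dx+\frac14\vr\,\partial_\nu b\,d\mathcal H^1|_{\bo}$ differs from $e\,dx$ by at most $\ep^{1/3}$ in total variation. For Lipschitz $\vp$ and $X$ on $\bar\om$,
\begin{gather}
\frac d{dt}\int\vp\,d\tilde e=-\io\nab\vp\cdot(p-h\,\dt B^\perp)-\io\vp\zeta+L\io\vp\,bZ\cdot V,\label{en}\\
\Big|\io\TT:\nab X+\int_{\bo}\ell\,X\cdot\nu+\io G\cdot X\Big|\le C\|X\|_\infty+\ep^{1/3}Y\|X\|_\Lip,\label{mom}\\
\Big|\io\TT:\nab X\Big|\le CL^{3/2}Y\|X\|_\infty+\ep^{1/3}Y\|X\|_\Lip.\label{poh}
\end{gather}
Moreover $j\cdot\nu=0$ on $\bo$, and
\begin{equation}\label{ph}
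\diverge(bj)-\alpha bq=\hal\beta Lb\,\dt\vr-LbZ\cdot\nab\vr .
\end{equation}
For any interval $I\subset[0,T]$, the integral of \eqref{ph} against $\vp\in C^1(\bar\om\times I)$ is $O(\ep^{1/3}\|\vp\|_{C^1})$.
\end{lem}

\begin{proof}
Direct calculations from \eqref{eq}, as in \cite[Sections 4 and 5]{st}, give
\begin{align*}
\dt(e-\hal bf\vr)&=\diverge(p-h\,\dt B^\perp)-\zeta+LbZ\cdot V,\\
\diverge\TT&=G+\hal\beta Lb\vr\,\dt B-Lb\vr hZ^\perp-\hal bf\nab\vr .
\end{align*}
On $\bo$ we have $p\cdot\nu=-\frac14\partial_\nu b\,\dt\vr$ and $\TT\nu=(\hal b\kappa^2|v|^2-\ell)\nu+\hal b\kappa(\partial_\tau\vr)\tau$. Identity \eqref{ph} is the scalar product of the first equation with $ibv$. We integrate by parts, remove all derivatives from $\vr$ in the error terms, and use \eqref{basic}. This proves everything except \eqref{poh}. By \eqref{point} and \eqref{basic}, $\|G\|_1\le CL^{3/2}Y$. Taking in \eqref{mom} a fixed field equal to $\nu$ on $\bo$ gives $\int_{\bo}\ell\le CL^{3/2}Y$. Since $\ell\ge0$, \eqref{poh} follows.
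\end{proof}

To an annulus $\mathsf A=\{r_1<|x-x_0|<r_2\}$ we associate the Lipschitz field
\[
X_{\mathsf A}=(x-x_0)\Lambda_{\mathsf A},\qquad\Lambda_{\mathsf A}=\min\Big(\log\frac{r_2}{r_1},\ \log_+\frac{r_2}{|x-x_0|}\Big).
\]
With $\hat x=(x-x_0)/|x-x_0|$, the relation $\operatorname{tr}\TT=-2W$ gives
\begin{equation}\label{annulus}
-\TT:\nab X_{\mathsf A}=2W\Lambda_{\mathsf A}+\mathbf 1_{\mathsf A}\,\TT:\hat x\otimes\hat x .
\end{equation}

\section{A priori estimates at fixed time}\label{sec3}

A time is \emph{regular} if $Y\le\ep^{-1/100}$. Let $S=S(t)=\{x\in\bar\om:|v|\le\hal\}$.

\begin{lem}\label{fixed}
At every time $\|v\|_\infty\le CL+\sqrt Y$. At a regular time,
\begin{equation}\label{reg}
\io W+\|v\|_\infty+\ep\|\nab_Bv\|_4^2+\|\nab\vr\|_2+\|\nab_Bv\otimes\nab_Bv-j\otimes j\|_1\le C,
\end{equation}
and every $x\in S$ satisfies
\begin{equation}\label{core}
\int_{B(x,\ep)}W\ge c,\qquad\int_{B(x,\sqrt\ep)}e\ge cL,\qquad\dd(x)\ge\frac1{L^2Y}.
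\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: elliptic estimates.} The statement is gauge invariant, so we assume $\diverge B=0$ and $B\cdot\nu=0$ at the given time. Then $\|B\|_{H^1}+\|v\|_{H^1}\le C\sqrt L$ and $\|B\|_\infty\le CY$, and \eqref{eq} becomes
\begin{equation}\label{ell}
\Delta v=\ep^{-2}b\vr v+g,\qquad\partial_\nu v=\kappa v,\qquad\|g\|_2\le CL^{3/2}Y .
\end{equation}
Put $m=1+\|v\|_\infty$ and $P=1+\io W\le CL$. Elliptic regularity and the Gagliardo-Nirenberg inequalities give
\[
\|v\|_{W^{1,4}}^2\le Cm\|v\|_{H^2}\le Cm\big(m\sqrt P/\ep+L^{3/2}Y\big),\qquad
m^3\le C+C\ep\sqrt P\,\|v\|_{W^{1,4}}^2 .
\]
The second of these is $\|\cdot\|_\infty^3\le C\|\cdot\|_2\|\cdot\|_{W^{1,4}}^2$ applied to $|v|-1$. Hence $m\le CP+C(\ep L^2Y)^{1/2}$, which is the first claim. From now on the time is regular, so that
\begin{equation}\label{holder}
m\le CP,\qquad[v]_{C^{1/2}}^2\le C\|v\|_{W^{1,4}}^2\le CP^{5/2}/\ep .
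\end{equation}

\emph{Step 2: $P\le C$.} We use the Pohozaev ball construction of \cite{s1}. The equation for $|v|^2$ reads
\begin{equation}\label{mod}
\hal\io\nab\vr\cdot\nab\psi+\ep^{-2}\io b|v|^2\vr\psi=-\io\big(|\nab v|^2+(v,g)\big)\psi+\int_{\bo}\kappa|v|^2\psi .
\end{equation}
Let $\psi$ be $\vr$ truncated at $\pm1/L$. Since $\|\psi\|_4^2\le\|\vr\|_2$, we get $\int_{\{|\vr|\le1/L\}}W\le C$.

By \eqref{holder}, each point where $|\vr|>1/L$ is the center of a ball of radius $\ep L^{-7}$ on which $|\vr|>1/(2L)$. So $\{|\vr|>1/L\}$ is covered by finitely many disjoint closed balls of total radius at most $\ep L^{18}$. Dilate these balls at a common rate, merging those that touch without changing the total radius \cite[Chapter 4]{ssbook}, until the total radius has been multiplied by $\ep^{-1/2}$. The annuli $\mathsf A$ swept out are disjoint, and $\sum\Lambda_{\mathsf A}\le L/2$ with equality on the initial balls. The field $X=\sum X_{\mathsf A}$ has $\|X\|_\infty\le\sqrt\ep L^{19}$ and $\|X\|_\Lip\le CL$. By \eqref{poh}, \eqref{annulus} and $|\TT|\le Ce$, we get $L\int_{\{|\vr|>1/L\}}W\le CL$.

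Thus $P\le C$, and \eqref{holder} bounds the second and third terms of \eqref{reg}. The choice $\psi=\vr$ in \eqref{mod} bounds the fourth. The fifth is bounded because
\[
\nab_Bv\otimes\nab_Bv-j\otimes j=\tfrac14\nab\vr\otimes\nab\vr-\vr\,\nab_Bv\otimes\nab_Bv .
\]

\emph{Step 3: proof of \eqref{core}.} The first inequality follows from \eqref{holder}. The second follows from the first, by \eqref{poh} and \eqref{annulus} with radii $\ep$ and $\sqrt\ep$.

For the third, put $s=2/(L^2Y)$ and suppose $\dd(x)<s/2$. Choose a complex coordinate $z$ in which the boundary point nearest to $x$ is $0$ and the inner normal there is $1$. Then $\operatorname{Re}z\ge-C|z|^2$ on $\bar\om$. For a large constant $\Lambda$, the field
\[
X=s\log\frac{z+s}{z+\Lambda s}
\]
is holomorphic near $\bar\om$, and on $\bar\om$
\[
|X|\le Cs\log\Lambda,\qquad|X'|\le C,\qquad\operatorname{Re}X'\ge\frac{s^2}{|z+s|^2}-Cs-\frac1\Lambda .
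\]
As $\TT$ is symmetric, $-\TT:\nab X=2W\operatorname{Re}X'$. Hence \eqref{poh} gives $\int_{B(0,s)}W\le C/\Lambda+o(1)$. For $\Lambda$ large this contradicts the first inequality of \eqref{core}.
\end{proof}

\begin{lem}\label{far}
Fix $s\in(0,1)$. There is $c=c(s)>0$ such that $\int_{\{\dist(\cdot,S)>\ep^s\}}W\le\ep^c$ at regular times. If $s\le1/25$ and $\delta=\ep^s$, then for every interval $I\subset[0,T]$,
\begin{equation}\label{strip}
\int_I\int_{\{\dd<\delta\}}\big(|V|+|\mu|\big)\le\ep^c\int_IY+\delta^{1/4}L^2 .
\end{equation}
\end{lem}

\begin{proof}
At a regular time, in the gauge of \eqref{ell}, write $v=\rho\ee^{i\vartheta}$ locally off $S$. Then $\hal\le\rho\le C$ and
\[
\diverge(\rho^2\nab\vartheta)=(iv,g),\qquad\Delta\rho=\rho|\nab\vartheta|^2+\ep^{-2}b\vr\rho+(v,g)/\rho,
\]
with $\partial_\nu\vartheta=0$ and $\partial_\nu\rho=\kappa\rho$. Let $\om_R=\{x\in\om:\dist(x,S)\ge R\}$, with $R\le1/(L^2Y)$, so that $R\|g\|_2\le C$. Apply Meyers' estimate \cite{meyers} on balls of radius $cR$, flattening and reflecting near $\bo$, and sum over a covering with bounded overlap. We obtain an exponent $r\in(2,4]$ such that, with $c_*=1-2/r$,
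\begin{equation}\label{meyers}
\|\nab\vartheta\|_{L^r(\om_R)}^2\le CR^{-2c_*}\big(\|\nab v\|_2^2+R^2\|g\|_2^2\big)\le CLR^{-2c_*}.
\end{equation}
Multiply the equation for $\rho$ by $\chi^2(\rho-1)$, where $\chi=1$ on $\om_{2R}$, $\chi=0$ off $\om_R$ and $|\nab\chi|\le C/R$. Since $\|\vr\|_{1/c_*}\le C\ep^{2c_*}$, we get for $R\ge\ep$
\begin{equation}\label{farmod}
\int_{\om_{2R}}\big(|\nab\rho|^2+W\big)\le CL(\ep/R)^{2c_*}+\ep^{1/3}.
\end{equation}
The choice $2R=\ep^{\max(s,1/2)}$ proves the first claim.

Now let $s\le1/25$. A time with $Y\le\delta^{-1/4}$ is regular, and by \eqref{core} the strip $\{\dd<\delta\}$ lies in $\om_R$ for $R=1/(2L^2Y)$. On the strip, H\"older's inequality with \eqref{meyers} and \eqref{basic} gives
\[
\int|\nab\vartheta|^2\le CL(L^4\sqrt\delta)^{c_*},\qquad\int(h^2+|B|^2)\le C\delta^{2/3}Y^2\le C\delta^{1/6}.
\]
With \eqref{farmod}, the energy in the strip is at most $\ep^c$. At the other times, $\io(|V|+|\mu|)\le C\sqrt L\,Y\le C\sqrt L\,\delta^{1/4}Y^2$. Now \eqref{strip} follows from \eqref{point}.
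\end{proof}

We shall also use the projected map $\hat v=\varpi(|v|)v$, where $\varpi>0$ is smooth, constant near $0$, and equal to $1/r$ for $r\ge\hal$. Let $\hat j,\hat q,\hat\mu,\hat V$ be the quantities associated with $(\hat v,B)$. Then $\hat\mu$ and $\hat V$ vanish off $S$ and obey the bounds in \eqref{point}, and
\begin{equation}\label{hat}
|j-\hat j|\le C|\vr||\nab_Bv|,\qquad|q-\hat q|\le C|\vr||\dt v| .
\end{equation}
At regular times \eqref{reg} gives $\|\hat\mu\|_2\le C/\ep$ and $|S|\le C\ep^2$. Hence $(\|\hat\mu\|_1/2\pi)^2\le M_1$ for a constant $M_1\ge1$. We fix
\[
0<\gamma<\min\big(10^{-4},\,1/(2M_1)\big),
\]
and also $\gamma<s_*$ when (B) is assumed. A time $t$ is \emph{calm} if $Y(t)+t^{-1/2}\le\ep^{-\gamma}$. Calm times are regular. The times that are not calm have measure at most $CL\ep^{2\gamma}$.

\section{Energy analysis}\label{sec4}

We use the Jacobian estimate of Jerrard-Soner \cite{jsjac} in the following gauge-invariant form. Let $(u,A)$ be a smooth configuration on a bounded open set $U\subset\mathbb R^2$, with energy $E$ (computed with $b=1$). For Lipschitz $\vp$ with compact support in $U$,
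\begin{equation}\label{jac}
\Big|\int_U\mu(u,A)\vp\Big|\le C_0\frac EL\|\vp\|_\infty+\ep^{1/5}(1+E)(1+|U|)\|\vp\|_\Lip .
\end{equation}
For $E\le\ep^{-1/2}$ this follows from \cite[Theorems 4.1 and 6.1]{ssbook}, with vortex balls of total radius $C_0\ep^{1/4}$. For larger $E$ it is enough to integrate by parts, which bounds the left side by $C_0(\sqrt{|U|E}+\ep E)\|\vp\|_\Lip$.

The next result is a version of the product estimate of \cite{ssprod} that holds up to the boundary.

\begin{prop}\label{product}
Let $I\subset[0,T]$ be an interval, $X$ a Lipschitz field on $\bar\om\times I$, and $\ep^{1/100}\le\eta\le1$. Then
\begin{align}
\Big|\int_I\io V\cdot X\Big|&\le\frac{C_0}L\|X\|_\infty\int_I\Big(\frac{F+L}\eta+\eta Y^2\Big)+\ep^{1/200}\|X\|_\Lip,\label{prod0}\\
\Big|\int_I\io V\cdot X\Big|&\le C\|X\|_\infty\Big(\frac{|I|}L\int_IY^2\Big)^{1/2}+2\ep^{1/200}\|X\|_\Lip.\label{prod}
\end{align}
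\end{prop}

\begin{proof}
Let $\delta=\ep^{1/25}$. Cut $X$ off within distance $\delta$ of $\bo$ and of the ends of $I$; this multiplies its Lipschitz norm by at most $C/\delta$. By \eqref{strip} and \eqref{point}, the integral changes by at most $\|X\|_\infty(\ep^c\int_IY+C\ep^{1/100}L^2)$. This is admissible, because $\ep^cY\le(L/\eta+\eta Y^2)/L$.

For fixed $x_2$, consider $v$ and $(B_1,0)$ as a configuration in the variables $(x_1,t/\eta)$. Its vorticity is $\eta V_1$, and its domain has area at most $C/\eta$. Its energy, integrated over $x_2$, is at most $C_0\int_I(F/\eta+\eta Y^2)$. Apply \eqref{jac} and integrate over $x_2$. The error term is at most $C\ep^{1/5}L\eta^{-2}\delta^{-1}\|X\|_\Lip\le\ep^{1/10}\|X\|_\Lip$. The same argument for $V_2$ gives \eqref{prod0}. For \eqref{prod}, let $\eta$ be the larger of $\ep^{1/100}$ and $(L|I|/\int_IY^2)^{1/2}$.
\end{proof}

\begin{prop}\label{energy}
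Under \eqref{data}, for every $T$ there is $M=M(K,T)$ such that \eqref{apriori} holds for small $\ep$. For Lipschitz $\vp$ on $\bar\om$ and $0\le t\le t'\le T$,
\begin{equation}\label{short}
\Big|\io\vp\big(e(t')-e(t)\big)+\int_t^{t'}\!\io\vp\zeta\Big|\le CL\|\vp\|_\Lip\big(\sqrt{t'-t}+\ep^{1/200}\big).
\end{equation}
\end{prop}

\begin{proof}
Take $M>K$ and consider the largest interval $[0,T_\ep]\subset[0,T]$ on which \eqref{apriori} holds. Use \eqref{en} with $\vp=1$, and \eqref{prod0} with $X=bZ$ and a small fixed $\eta$ independent of $M$. On $[0,T_\ep]$ the function $y(t)=F(t)+L+\hal\int_0^t\io\zeta$ satisfies $y(t)\le(K+2)L+C_0\int_0^ty$. Hence $y\le(K+2)\ee^{C_0T}L$. With $M=4(K+2)\ee^{C_0T}$, continuity forces $T_\ep=T$. Estimate \eqref{short} follows from \eqref{en}, \eqref{point} and \eqref{prod}.
\end{proof}

From now on $T$ is fixed and arbitrary, limiting times are smaller than $T$, and we pass to subsequences freely. We next identify the diffuse energy.

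\begin{lem}\label{diffuse}
There are $j_*,h_*\in C([0,T];L^2)\cap L^2(0,T;H^1)$ such that, whenever $t_\ep\to t$, we have $j(t_\ep)/\sqrt L\wto j_*(t)$ in $L^{3/2}$ and $h(t_\ep)/\sqrt L\wto h_*(t)$ in $L^2$. The second convergence is strong if $t>0$. The function $e_*=\hal(b|j_*|^2+h_*^2)$ satisfies $\io e_*(t)\le\ee^{-ct}\io e_*(0)$, and
\begin{equation}\label{enstar}
\frac d{dt}\io\vp e_*=-\io(\nab\vp\cdot Q_*+\vp z_*)\qquad\text{for }\vp\in C^1(\bar\om),
\end{equation}
with $Q_*,z_*\in L^1(\om\times(0,T))$.
\end{lem}

\begin{proof}
We have $\dt j=\nab q-\dt B-V$ and $\dt h=\curl\dt B$. Test the first with smooth fields tangent to $\bo$ and the second with functions in $C_c^\infty(\om)$. Then \eqref{basic}, \eqref{prod} and Ascoli's theorem give the weak limits $j_*,h_*$. Let $q_*$ and $\dot B_*$ be weak space-time limits of $q/\sqrt L$ and $\dt B/\sqrt L$. By \eqref{hat}, all four limits are in $L^2(\om\times(0,T))$. From \eqref{eq}, \eqref{ph}, \eqref{jac} and \eqref{prod},
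\begin{gather*}
\curl j_*=-h_*,\qquad\diverge(bj_*)=\alpha bq_*,\qquad\sigma\dot B_*=\nab^\perp h_*+bj_*,\\
\dt j_*=\nab q_*-\dot B_*,\qquad\dt h_*=\curl\dot B_*,
\end{gather*}
with $j_*\cdot\nu=h_*=0$ on $\bo$. Let $\mathcal V$ be the space of $H^1$ fields tangent to $\bo$. Then $j_*\in L^2(\mathcal V)$ with $\dt j_*\in L^2(\mathcal V^*)$, and $h_*\in L^2(H_0^1)$ with $\dt h_*\in L^2(H^{-1})$. This gives continuity in $L^2$ and justifies \eqref{enstar}, with $Q_*=bq_*j_*-h_*\dot B_*^\perp$ and $z_*=\alpha bq_*^2+\sigma|\dot B_*|^2$. Also $2\io e_*=\sigma\io\dot B_*\cdot j_*$, so $\io e_*\le C_0\io z_*$, which gives the decay.

Finally, $\sigma\dt h-\Delta h=\curl(bj+Lb\vr Z)$ with Dirichlet conditions. The domain of $(-\Delta)^{2/3}$ embeds in $W^{1,3}_0$, so the right side is $O(\sqrt L)$ in its dual, uniformly in time. Since $\frac23+\frac14<1$, Duhamel's formula gives $\|h(t)\|_{H^{1/2}}\le Ct^{-1/4}\sqrt L$. The strong convergence follows.
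\end{proof}

We turn to the gradient part of $j$. Let $\cH=\{\psi\in H^1:\io b\psi=0\}$, with $\|\psi\|_\cH^2=\io b|\nab\psi|^2$. Every $R\in L^2(\om;\mathbb R^2)$ splits, orthogonally for the weight $b$, as
\begin{equation}\label{hodge}
R=\nab\Pi R+b^{-1}\nab^\perp\psi,\qquad\Pi R\in\cH,\quad\psi\in H_0^1,\quad\|\psi\|_{H^1}\le C\|\curl R\|_{H^{-1}} .
\end{equation}
Let $\cA=-(\alpha b)^{-1}\diverge(b\nab\,\cdot)$ with Neumann conditions, and let $\mathsf P$ be its spectral projection in $\cH$ onto the eigenvalues at most $\ep^{-4\gamma}$. Define
\[
\Theta^0(t)=\ee^{-t\cA}\mathsf P\Pi j(0),\qquad\Theta^1(t)=-\int_0^t\ee^{-(t-s)\cA}\mathsf P\Pi\,\partial_sB\,ds .
\]

\begin{prop}\label{phase}
For $0<t\le T$,
\begin{equation}\label{theta}
\|\nab\Theta^0\|_\infty+\|\Theta^0\|_{H^2}\le C\sqrt{L/t},\qquad\|\Theta^1\|_{H^2}\le C\sqrt L,\qquad\|\Theta^1\|_\cH\le C\sqrt{tL}.
\end{equation}
For every interval $I\subset[0,T]$ we have $|\int_I\io bV\cdot\nab\Theta^0|\le C\sqrt L$. At every calm time,
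\begin{equation}\label{key}
\|\Pi j-\Theta^0-\Theta^1\|_\cH\le C .
\end{equation}
\end{prop}

\begin{proof}
Let $\psi=\mathsf P\psi$ with $\|\psi\|_\cH=1$. By elliptic regularity, $\nab\ee^{-r\cA}\psi$ and $\cA\ee^{-r\cA}\psi$ are $O(\ep^{-10\gamma})$ in $C^1$ jointly in $x$ and $r\ge0$. Let $c_l$ be the $\cH$ norm of the part of $\psi$ with eigenvalues in $[4^l,4^{l+1})$. The inequality $\|\nab\cdot\|_\infty^2\le C\|\cdot\|_{H^1}\|\cdot\|_{H^3}$, applied to each part, gives
\begin{equation}\label{blocks}
\|\nab\ee^{-r\cA}\psi\|_\infty\le C\sum_l2^l\ee^{-4^lr}c_l .
\end{equation}
Since $|j|\le(1+|\vr|)|\nab_Bv|$, we have $|\io bj(0)\cdot\nab\psi|\le C\sqrt L$, that is, $\|\Theta^0(0)\|_\cH\le C\sqrt L$. Now \eqref{theta} follows from \eqref{blocks} and the spectral theorem.

We claim that for any $t\in[0,T]$ and any interval $I\subset[0,T]$ lying on one side of $t$,
\begin{equation}\label{dual}
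\Big|\int_I\io bV(s)\cdot\nab\ee^{-|t-s|\cA}\psi\,ds\Big|\le C .
\end{equation}
Let $k_1$ be the least integer with $4^{k_1}\ge\ep^{-4\gamma}$. Split $I$ into the $O(L)$ intervals $I_k$ where $4^{-k-1}<|t-s|\le4^{-k}$, for $k<k_1$, and the interval $I_{k_1}$ where $|t-s|\le4^{-k_1}$. By \eqref{blocks},
\[
|I_k|^{1/2}\sup_{s\in I_k}\|\nab\ee^{-|t-s|\cA}\psi\|_\infty\le C\sum_l2^{-|k-l|}c_l,
\]
and the right side is bounded in $\ell^2(k)$. Apply \eqref{prod} on each $I_k$ and sum by Cauchy-Schwarz, using $\int_0^TY^2\le CL$. The error terms add up to $CL\ep^{1/200-10\gamma}=o(1)$. This proves \eqref{dual}. The case $t=0$ is the stated bound for $V\cdot\nab\Theta^0$.

Now let $t$ be calm and $\psi_s=\ee^{-(t-s)\cA}\psi$. Then
\[
\frac d{ds}\io bj\cdot\nab\psi_s=\io\big(\alpha bq-\diverge(bj)\big)\cA\psi_s-\io b(\partial_sB+V)\cdot\nab\psi_s .
\]
Integrate over $[0,t]$ and use Lemma \ref{balance} and \eqref{dual}. As $\psi$ is arbitrary, $\|\mathsf P\Pi j-\Theta^0-\Theta^1\|_\cH\le C$. Finally \eqref{ph} and \eqref{reg} give $\|\diverge(bj)\|_2\le CLY$, so $\|(1-\mathsf P)\Pi j\|_\cH\le C\ep^{2\gamma}LY=o(1)$.
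\end{proof}

\section{Convergence results}\label{sec5}

\subsection{Structure at calm times}

Let $t_\ep$ be a sequence of calm times. By \eqref{reg} and \eqref{core}, along a subsequence $S(t_\ep)$ is covered by a fixed number of open balls of radius $O(\ep)$, whose centers $x_k\in S$ satisfy $|x_k-x_l|\gg\ep$. We call the $x_k$ \emph{cores}. We may assume that the degree $D_k$ of $v$ around each ball is constant and that the following limits exist:
\[
\bar x_k=\lim x_k,\quad\gamma_k=\lim\frac{\log\dd(x_k)}{\log\ep},\quad\gamma_{kl}=\lim\frac{\log|x_k-x_l|}{\log\ep},\quad\bar\gamma=\lim\frac{\log(Y+t_\ep^{-1/2})}L .
\]
We put $\gamma_{kk}=1$. By \eqref{core}, $0\le\gamma_k\le\bar\gamma\le\gamma$. The integral of $\hat\mu$ over the $k$th ball is $2\pi D_k$, so $(\sum|D_k|)^2\le M_1$.

For $s\in(0,1)$, the relation $\gamma_{kl}>s$ is an equivalence relation on $\{k:\gamma_k<s\}$. Its classes, the \emph{$s$-clusters}, are the clusters of cores seen at scale $\ep^s$ that do not touch $\bo$. The pair $(\bar x_k,\gamma_k)$ is constant on each of them. A \emph{group} is a union of level sets of $k\mapsto(\bar x_k,\gamma_k)$; an example is $\cK_x=\{k:\bar x_k=x\}$. Write $D(\cdot)$ for the sum of the degrees over a set of indices. For a group $\cK$ define
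\[
N_s(\cK)=\sum_{s\text{-clusters }\cC\subset\cK}D(\cC)^2\ \in[0,M_1],\qquad E(\cK)=\int_0^1N_s(\cK)\,ds,
\]
\[
j_\cK=\sum_{k\in\cK}D_k\Gamma_k,\qquad\Gamma_k=\frac{(x-x_k)^\perp}{|x-x_k|^2}\mathbf 1_{\{\ep<|x-x_k|<\dd(x_k)/2\}} .
\]
Let $j_1$ be $j_\cK$ for the group of all cores. Let $\xi$ be the field $b^{-1}\nab^\perp\psi$, $\psi\in H^1_0$, with $\curl\xi=-h$. It satisfies $\|\xi\|_{H^1}\le C\sqrt L$.

\begin{prop}\label{structure}
At the times $t_\ep$ the following hold.
\begin{enumerate}
\item $\|j-j_1-\nab\Theta^0-\nab\Theta^1-\xi\|_2=O(1)$ and $\|\mu-2\pi\sum D_k\delta_{x_k}\|_{(C_c^{0,1})^*}\le\sqrt\ep$.
\item For each group, $|j_\cK|^2/(2L)\wto\pi\sum_xE(\cK\cap\cK_x)\delta_x$. If $t_\ep\to t>0$, then $(e-\frac b2|j_1|^2)/L\to e_*(t)$ in $L^1(\om)$.
\item For all but finitely many $s\in(\bar\gamma,1)$, every $s$-cluster has nonzero degree, and $N_s(\cK)$ is an integer $N(\cK)$ independent of $s$. Consequently
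\begin{equation}\label{EN}
|E(\cK)-N(\cK)|\le\bar\gamma M_1<\hal,\qquad N(\cK)\pm D(\cK)\in\{0,2,4,\dots\},
\end{equation}
and $N(\cK)>0$ unless $\cK$ is empty.
\end{enumerate}
\end{prop}

\begin{proof}
1. We have $\mu-\hat\mu=\curl(j-\hat j)$. By \eqref{hat} and \eqref{reg}, $\|j-\hat j\|_1\le C\ep\sqrt L$ and $\|j-\hat j\|_2\le C$. The first bound gives the estimate for $\mu$.

Next, $\curl\Gamma_k$ is $2\pi$ times the difference of the uniform probability measures on two circles. Since $\|\hat\mu\|_2\le C/\ep$, the Poincar\'e and trace inequalities on the $k$th ball show that $\hat\mu$ differs there from $2\pi D_k$ times the inner measure by $O(1)$ in $H^{-1}$. The outer measure is also $O(1)$ in $H^{-1}(\om)$, because a function of $H_0^1(\om)$, extended by zero, vanishes on a fixed fraction of $B(x_k,2\dd(x_k))$. Thus $\|\mu-\curl j_1\|_{H^{-1}}=O(1)$. Since $j_1$ is divergence free, compactly supported and bounded in $L^{3/2}$, we have $\io bj_1\cdot\nab\psi=-\io\psi\nab b\cdot j_1$ and $\|\Pi j_1\|_\cH\le C$. We conclude by \eqref{hodge} and \eqref{key}.

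2. Integration in polar coordinates gives $\io\Gamma_k\cdot\Gamma_l=2\pi L(\gamma_{kl}-\gamma_k)_++o(L)$, and
\[
\sum_{k,l\in\cK}D_kD_l(\gamma_{kl}-\gamma_k)_+=\int_0^1N_s(\cK)\,ds .
\]
Since $|\Gamma_k|^2/L$ concentrates at $\bar x_k$, the first claim follows. If $t>0$, item 1 and \eqref{theta} show that $(j-j_1)/\sqrt L$ is precompact in $L^2$. As $|j_1|/\sqrt L\wto0$ in $L^2$, its limit is $j_*(t)$, and $(|j|^2-|j_1|^2)/L\to|j_*(t)|^2$ in $L^1$. Now use \eqref{reg} and Lemma \ref{diffuse}.

3. Let $W_k\ge c$ be the limit of the integral of $W$ over the points whose nearest core is $x_k$. Take $\bar\gamma<s'<s<1$ such that $[s',s]$ contains no $\gamma_{kl}$. Let $\cC$ be an $s$-cluster, $k\in\cC$, and $\mathsf A=\{\ep^s<|x-x_k|<\ep^{s'}\}$. By \eqref{poh} and \eqref{annulus},
\[
2\io W\Lambda_{\mathsf A}+\int_{\mathsf A}\TT:\hat x\otimes\hat x=o(1).
\]
By Lemma \ref{far}, the first term is $2(s-s')L\sum_{l\in\cC}W_l+o(L)$. By item 1 and \eqref{theta}, $j=D(\cC)\Gamma_k+o(\sqrt L)$ in $L^2(\mathsf A)$. With \eqref{reg}, the second term is therefore $-\pi b(\bar x_k)D(\cC)^2(s-s')L+o(L)$. Hence
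\[
\pi b(\bar x_k)D(\cC)^2=2\sum_{l\in\cC}W_l>0 .
\]
Summing over the clusters shows that $N_s(\cK)$ does not depend on $s$. Finally $D(\cC)^2\pm D(\cC)$ is even and nonnegative, which gives \eqref{EN}.
\end{proof}

\subsection{Normalized energy density}

Let $\zeta_*$ be the weak limit of $\zeta/L$ on $\bar\om\times[0,T]$.

\begin{lem}\label{density}
For every $t$, $e(t)/L$ converges weakly to a measure $\omega(t)$, which has one-sided limits in $t$. If $t_\ep\to t$, every limit point of $e(t_\ep)/L$ lies between $\omega(t+)$ and $\omega(t-)$, where $\omega(0-)=\omega(0)$. The set $\Sigma=\{t\in(0,T):\zeta_*(\bar\om\times\{t\})>0\}$ is finite. On $(0,T)\setminus\Sigma$ the convergence is locally uniform, and
\[
\mm(t)=\frac{\omega(t)-e_*(t)\,dx}{\pi b}
\]
is weakly continuous and is a finite sum of unit Dirac masses.
\end{lem}

\begin{proof}
By \eqref{short}, for Lipschitz $\vp\ge0$ the function $\io\vp e/L$ is the sum of a nonincreasing function and an asymptotically equicontinuous one. Helly's theorem gives the first two assertions. It also shows that $\omega(t-)-\omega(t+)$ is the restriction of $\zeta_*$ to time $t$, and that the convergence is uniform on compact intervals where $\omega$ is continuous.

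By Fatou's lemma, for a.e.\ $t$ there is a further subsequence with $Y(t)=O(\sqrt L)$. Along it $\bar\gamma=0$, so Proposition \ref{structure} gives
\begin{equation}\label{generic}
\mm(t)=\sum_xN(\cK_x)\delta_x .
\end{equation}
Finite sums of unit Dirac masses form a weakly closed set, so all the measures $\mm(t\pm)$, $t>0$, belong to it. At each $t\in\Sigma$, therefore, $\zeta_*$ has mass at least $\pi\min b$. Hence $\Sigma$ is finite.
\end{proof}

\subsection{Absorption at the boundary}

Let $\chi_s=\chi(\dd/\ep^s)$, where $\chi$ is smooth and nondecreasing, $\chi=0$ on $[0,\hal]$ and $\chi=1$ on $[1,\infty)$. A calm time is \emph{clear} if $S$ does not meet $\{\dd\le\ep^{\gamma/2}\}$. We first show that vortices very close to $\bo$ disappear.

\begin{lem}\label{absorb}
Let $t_\ep\to t>0$ be calm times. Along a subsequence there are $0<s<s_0<\gamma/2$, with $s$ different from the exponents $\gamma_k$ at $t_\ep$, and calm times $t_\ep'\in t_\ep+[\ep^{2s_0},2\ep^{2s_0}]$ at which all cores have $\gamma_k<s$. In particular $t_\ep'$ is clear. If $[t_\ep,t_\ep']$ contains a calm time that is not clear, then $\int_{t_\ep}^{t'_\ep}\io\zeta\ge cL$, with $c$ independent of the sequence.
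\end{lem}

\begin{proof}
Choose $0<s_-<s_+<\gamma/2$ so that $[s_-,s_+]$ contains none of the $\gamma_k$ at $t_\ep$. The layer $\{\ep^{s_+}\le\dd\le\ep^{s_-}\}$ does not meet the support of $j_1$, so its energy at time $t_\ep$ is $o(L)$ by Proposition \ref{structure}(2). Take an integer $m>M_1$ and
\[
s_-<s<s_0<s_1<\dots<s_m<s_+ .
\]
For each $i$ pick $t^i\in t_\ep+[\ep^{2s_i},2\ep^{2s_i}]$ with $Y(t^i)\le C\sqrt L\,\ep^{-s_i}$. These times are calm, with $\bar\gamma\le s_i$, and $t^m<\dots<t^0$.

Apply \eqref{short} between $t_\ep$ and $t^i$ to a nonnegative function supported in the layer, equal to $1$ on $\{L\ep^{s_i}\le\dd\le\ep^{s_-}/2\}$, with Lipschitz norm $O(\ep^{-s_i}/L)$. The latter set has energy $o(L)$ at time $t^i$. By \eqref{core}, every core at time $t^i$ has $\gamma_k\le s_-$ or $\gamma_k\ge s_i$, and in the second case $\gamma_k=\bar\gamma=s_i$. Let $\cK^i$ be the group of cores of the second kind and $N^i=N(\cK^i)$. Then $E(\cK^i)=(1-s_i)N^i$.

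Now apply \eqref{short} to $(1-\chi_s)/b$ between $t^{i+1}$ and $t^i$. By Proposition \ref{structure}(2),
\[
(1-s_i)N^i\le(1-s_{i+1})N^{i+1}.
\]
So for each $i<m$, either $N^i=0$ or $N^i<N^{i+1}$. As $N^m\le M_1<m$, we get $N^0=0$. Thus $\cK^0$ is empty and we take $t'_\ep=t^0$.

At $t'_\ep$ we have $\io(1-\chi_s)e=o(L)$. At a calm time that is not clear, this integral is at least $cL$ by \eqref{core}. The last assertion follows from \eqref{short}.
\end{proof}

When no such event occurs, no vorticity crosses the boundary.

\begin{lem}\label{flux}
Let $t_\ep\le t_\ep'$ be bounded away from $0$, and suppose that all calm times between them are clear. Then for $\vp\in C^2(\bar\om)$,
\[
\io\vp\chi_{\gamma/2}\big(\mu(t'_\ep)-\mu(t_\ep)\big)=\int_{t_\ep}^{t'_\ep}\!\io\nab^\perp\vp\cdot V+o(1).
\]
\end{lem}

\begin{proof}
By \eqref{point} the left side is $\iint\nab^\perp(\vp\chi_{\gamma/2})\cdot V$. In view of \eqref{strip}, it suffices to show that $\iint\vp\nab^\perp\chi_{\gamma/2}\cdot V\to0$. We have $V-\hat V=\nab(q-\hat q)-\dt(j-\hat j)$, so by \eqref{hat} we may replace $V$ by $\hat V$ at a cost $O(L\ep^{1-\gamma})$. At clear times $\hat V$ vanishes on the support of $\nab\chi_{\gamma/2}$. At the other times $Y\ge\ep^{-\gamma}/2$, and they contribute at most $C\ep^{-\gamma/2}\sqrt L\,\ep^\gamma\int Y^2=o(1)$.
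\end{proof}

\subsection{Vortex trajectories}

By \eqref{prod}, $V$ converges against $C^1$ fields to a measure $V_*$ on $\bar\om\times[0,T]$. The same estimate gives $|V_*|(\bar\om\times I)\le C|I|^{1/2}$ for finite unions $I$ of intervals, so the time marginal of $|V_*|$ is absolutely continuous.

\begin{prop}\label{paths}
There are signs $d_k$, lifetimes $T_k$ and absolutely continuous curves $a_k$ for which items 1 and 3 of Theorem \ref{main} hold. The convergence of $\mu(t)$ holds in $(C_c^2(\om))^*$, locally uniformly in $t\ge0$. Moreover $\md(t)=\sum_{T_k>t}d_k\delta_{a_k(t)}$ satisfies $\mu\to2\pi\md(t)\,dt$ against $C^2(\bar\om\times[0,T])$, and on $(0,T)\setminus\Sigma$
\begin{equation}\label{transport}
2\pi\frac d{dt}\int\vp\,d\md=\int_{\bar\om}\nab^\perp\vp\cdot dV_*\qquad\text{for }\vp\in C^1(\bar\om).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the vorticity on $\bar\om$.} On a compact subset of $(0,T)\setminus\Sigma$, all calm times are clear for small $\ep$. Otherwise Lemma \ref{absorb} would produce an atom of $\zeta_*$ at a time outside $\Sigma$. By Lemma \ref{flux}, \eqref{prod} and \eqref{jac}, $\chi_{\gamma/2}\mu(t)$ converges against $C^2(\bar\om)$, locally uniformly on $(0,T)\setminus\Sigma$, to bounded measures $2\pi\md(t)$ satisfying \eqref{transport}. The space-time convergence of $\mu$ follows from \eqref{strip}.

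At the times of \eqref{generic}, $\md(t)=\sum_xD(\cK_x)\delta_x$. By \eqref{EN} and continuity,
\[
\rho_\pm(t)=\hal\big(\mm(t)\pm\md(t)\big)
\]
are finite sums of unit Dirac masses for all $t\in(0,T)\setminus\Sigma$. Their masses are constant on each component of this set.

\emph{Step 2: absolute continuity.} The time marginal of the limit of $|p-h\dt B^\perp|/L$ is in $L^2$, by \eqref{point}. Use \eqref{en} and \eqref{enstar} with the test function $\vp/b$, where $0\le\vp\in C^1(\bar\om)$. We obtain $g_0\in L^1(0,T)$ such that
\[
\int\vp\,d\big(\mm(t')-\mm(t)\big)\le\|\vp\|_\Lip\int_t^{t'}g_0\qquad\text{for }t<t' .
\]
On a component the mass is constant, so adding a constant to $\vp$ removes the sign restriction. Together with \eqref{transport}, this shows that $\rho_\pm$ are absolutely continuous for the Wasserstein distance, up to the ends of each component. An absolutely continuous curve of unordered $Q$-tuples is a sum of $Q$ absolutely continuous curves \cite[Proposition 1.2]{dls}. This gives trajectories on each component.

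\emph{Step 3: the times $t_0\in\Sigma$.} We claim that
\begin{equation}\label{mono}
\rho_\pm(t_0+)\le\rho_\pm(t_0-).
\end{equation}
We know that $\mm(t_0+)\le\mm(t_0-)$. By \eqref{point} and \eqref{prod}, $\mu(t)$ is asymptotically equicontinuous in $(C_c^2(\om))^*$ on all of $[0,T]$. Hence $\md(t_0+)=\md(t_0-)$ in $\om$. This proves \eqref{mono} in $\om$, with equal losses for the two signs.

Now let $x\in\bo$. Let $\vp\ge0$ be smooth, equal to $1$ near $x$ and to $0$ near the other atoms of $\mm(t_0-)$. By \eqref{core} and Lemma \ref{density}, along any sequence of calm times tending to $t_0$ the cores tend to atoms of $\mm(t_0-)$. To such a sequence we attach the integers $N=N(\cK_x)$ and $D=D(\cK_x)$. We show that $N\pm D$ does not increase under the following two moves.

(a) \emph{From a clear time to a later one, when all calm times in between are clear.} Estimate \eqref{short} for $\vp/b$ shows that $E(\cK_x)$ does not increase. By \eqref{EN}, neither does the integer $N$. By Lemma \ref{flux}, \eqref{prod} and Proposition \ref{structure}(1), $D$ is unchanged.

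(b) \emph{From $t_\ep$ to $t'_\ep$ in Lemma \ref{absorb}.} At $t_\ep$ let $\cK=\{k\in\cK_x:\gamma_k<s\}$. Estimate \eqref{short} for $\vp\chi_s/b$ shows that the new value of $N$ is at most $N(\cK)$. By \eqref{point}, $\io\vp\chi_s\mu$ changes by $O(L\ep^{s_0-s})$, so the new value of $D$ is $D(\cK)$. The discarded group $\cK_x\setminus\cK$ has $N\pm D\ge0$ by \eqref{EN}.

Let $\eta_\ep\ge1/L$ tend to $0$ so slowly that, for $t$ near $t_0$ with $|t-t_0|\ge\eta_\ep/2$, all calm times are clear and the convergence of $e/L$ and $\chi_{\gamma/2}\mu$ is uniform. Choose $t_\ep^\pm\in t_0\pm[\eta_\ep,2\eta_\ep]$ with $Y\le CL$. At these times $\bar\gamma=0$, so $N$ and $D$ are the masses of $\mm(t_0\pm)$ and $\md(t_0\pm)$ at $x$.

Start at $t_\ep^-$. If all calm times up to $t_\ep^+$ are clear, apply (a). Otherwise let $u_\ep$ be the first calm time that is not clear. Use (a) to reach a clear time $t_\ep\in[u_\ep-L^2\ep^{2\gamma},u_\ep)$, possibly the starting time. Then use (b) to reach the clear time $t'_\ep\in(u_\ep,t_\ep^+)$, and repeat. Each use of (b) dissipates at least $cL$, so we reach $t_\ep^+$ after a bounded number of moves. This proves \eqref{mono} at $x$.

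\emph{Step 4.} A diagonal extraction in $T$ defines $\rho_\pm$ for all positive times. By \eqref{mono}, each trajectory after a time of $\Sigma$ continues a trajectory of the same sign before it. Those that are not continued end there, and at least one does. This defines $a_k,d_k,T_k$ and proves item 3. The equicontinuity of $\mu$ extends its convergence to all $t\ge0$. Finally $\omega(0)\ge\omega(0+)$ is the inequality at $t=0$, and it gives $\io e_*(0)\le K$.
\end{proof}

\section{Dynamics}\label{sec6}

\subsection{The motion law}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove \eqref{law} and the Lipschitz bound. Integrate \eqref{mom} in time with a fixed $X$ equal to $\nu$ on $\bo$. By \eqref{prod} and Proposition \ref{paths}, $\int_0^T\int_{\bo}\ell\le CL$. So $\TT/L$, $p/L$ and $\ell/L$ converge to measures on $\bar\om\times[0,T]$. Each limit measure is the sum of a part of the form $(\cdot)_t\,dt$ and a part carried by a null set of times. This defines $\TT_t,p_t,\ell_t,V_t,\zeta_t$ for a.e.\ $t$, with $|\TT_t|\le C\omega(t)$ and $\ell_t\ge0$ carried by $\bo$.

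By \eqref{reg}, $W/L\to0$ in $L^1(\om\times(0,T))$. By \eqref{basic}, the terms $h\,\dt B/L$, $hj/L$ and $h^2/L$ are bounded in $L^1(0,T;L^{6/5})$, so their limits do not charge the graphs of the $a_k$.

Divide \eqref{en} and \eqref{mom} by $L$, pass to the limit, and keep the parts that are absolutely continuous in time. Using a countable dense set of test functions, we see that for a.e.\ $t$ the resulting identities and \eqref{transport} hold at time $t$ for all $C^1$ test functions. We may also assume that $e_*(t)\in L^2$, that the curves are differentiable at $t$, that curves at the same point have the same velocity, and that curves on $\bo$ have tangential velocity.

Fix such a time and a point $a=a_k(t)$, occupied by $m$ vortices of total degree $\theta m$. Let $\psi_r=\psi((x-a)/r)$, where $\psi$ is a smooth cutoff supported in the unit ball and equal to $1$ near $0$, and let $w\in\mathbb R^2$. Test the energy identity and \eqref{transport} with $w\cdot(x-a)\psi_r$, use \eqref{quant} and \eqref{enstar}, and let $r\to0$. This gives
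\[
p_t(\{a\})=-\pi b(a)m\,\dot a,\qquad V_t(\{a\})=2\pi\theta m\,\dot a^\perp .
\]
Next test the momentum identity with $w\psi_r$. For small $r$ the support of $\nab\psi_r$ contains no atom of $\omega(t)$, so
\[
\Big|\int\nab(w\psi_r):d\TT_t\Big|\le\frac Cr\int_{B(a,r)}e_*(t)\le C\|e_*(t)\|_{L^2(B(a,r))}\to0 .
\]
Therefore
\[
\ell_t(\{a\})\nu+\alpha p_t(\{a\})-\hal\beta bV_t(\{a\})-2\pi\theta mbZ^\perp-\pi mb\nab\log b=0\quad\text{at }a .
\]
This is \eqref{law}, with $\lambda_k=\ell_t(\{a\})/(\pi mb(a))$. Its scalar product with $\dot a$ gives $\alpha|\dot a|\le2\|Z\|_\infty+\|\nab\log b\|_\infty$.
\end{proof}

\subsection{The original law}

We first show that under (B) the excess energy leaves no additional vortex behind.

\begin{lem}\label{initial}
Under \eqref{data} and (B), $\mm(0+)=\sum_i\delta_{y_i^0}$.
\end{lem}

\begin{proof}
We subtract the freely evolving phase and set
\[
\cE(t)=\io\Big(e-\hal h^2-bj\cdot\nab\Theta^0+\frac b2|\nab\Theta^0|^2\Big).
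\]
From \eqref{eq} and $\dt\Theta^0=-\cA\Theta^0$,
\begin{align*}
\frac d{dt}\io\hal h^2&=\io(bj+Lb\vr Z-\sigma\dt B)\cdot\dt B,\qquad\frac d{dt}\io\frac b2|\nab\Theta^0|^2=-\io\alpha b|\dt\Theta^0|^2,\\
\frac d{dt}\io bj\cdot\nab\Theta^0&=-\io\big(\alpha bq+\diverge(bj)\big)\dt\Theta^0-\io b(\dt B+V)\cdot\nab\Theta^0 .
\end{align*}
With Lemma \ref{balance} this gives, for $t\le t'$,
\[
\cE(t')-\cE(t)=\int_t^{t'}\!\io b\Big(-\alpha|\dt v-iv\,\dt\Theta^0|^2+(\nab\Theta^0-j)\cdot\dt B+(LZ+\nab\Theta^0)\cdot V\Big)+o(1).
\]
At regular times $\|j\|_2\le C\sqrt L$. By Lemma \ref{fixed}, the other times contribute at most $C\sqrt L\int_{\{Y>\ep^{-1/100}\}}Y^{3/2}=o(1)$ to the integral of $j\cdot\dt B$. Using \eqref{prod} and Proposition \ref{phase} for the last term, we get
\begin{equation}\label{almost}
\cE(t')\le\cE(t)+CL\sqrt{t'}+o(L).
\end{equation}
At calm times, \eqref{reg} gives $\cE=\hal\io b|j-\nab\Theta^0|^2+O(1)$. Along calm times $t_\ep\to t$, the field $\xi/\sqrt L$ converges in $L^2$ to a field determined by $h_*(t)$. So $\io b|\xi|^2/(2L)\to c_1(t)$ for a continuous function $c_1$. Since $\xi$ and $\nab\Theta^1$ are orthogonal, Proposition \ref{structure} gives
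\begin{equation}\label{value}
\frac{\cE(t_\ep)}L=\pi\sum_xb(x)E(\cK_x)+c_1(t)+\frac{\|\Theta^1\|_\cH^2}{2L}+o(1),
\end{equation}
and the term with $\Theta^1$ is $O(t_\ep)$.

For $s\in(0,\gamma)$ pick $t^s\in[\ep^{2s},2\ep^{2s}]$ with $Y\le C\sqrt L\,\ep^{-s}$. These times are calm, with $\bar\gamma=s$. By (B), \eqref{point} and Proposition \ref{structure}(1),
\[
\Big\|\sum_kD_k\delta_{x_k}-\sum_im_i\delta_{y_i^\ep}\Big\|_{(C_c^{0,1})^*}\le CL\ep^s .
\]
Test this with cutoffs of radius $\ep^{s'}$, for $s'<s$ outside a finite set. Each $y_i^\ep$ lies within $\ep^{s'}$ of one $s'$-cluster, of degree $m_i$, and all other $s'$-clusters have degree zero. Let $n_x=1$ if $x$ is one of the $y_i^0$ and $n_x=0$ otherwise. Then $E(\cK_x)=sn_x+(1-s)N(\cK_x)$ and $N(\cK_x)\ge n_x$, so
\[
\frac{\cE(t^s)}L\to c_1(0)+\pi\sum_ib(y_i^0)+\pi(1-s)\Delta(s),\qquad\Delta(s)=\sum_xb(x)\big(N(\cK_x)-n_x\big)\ge0 .
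\]
By \eqref{core} and Lemma \ref{density}, only the finitely many points with $\omega(0)(\{x\})\ge c$ contribute. Hence $\Delta(s)$ belongs to a finite set independent of $s$, and we can find $s<\tilde s$ with $\Delta(s)=\Delta(\tilde s)$. By \eqref{almost}, $(1-s)\Delta(s)\le(1-\tilde s)\Delta(\tilde s)$. Thus $\Delta(s)=0$.

Finally apply \eqref{almost} and \eqref{value} between this $t^s$ and a small fixed time $t'$ as in \eqref{generic}, and let $t'\to0$. We get $\int b\,d\mm(0+)\le\sum_ib(y_i^0)$. Since $\mm(0+)\ge|\md(0+)|\ge\sum_i\delta_{y_i^0}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Consider any limit given by Theorem \ref{main}. The vortices starting at $y_i^0$ have total degree $m_i$, so their number is one of $|m_i|,|m_i|+2,\dots$. At other interior points their number is even. Under (A), the inequality at $t=0$ in Theorem \ref{main} shows that exactly $|m_i|$ vortices start at $y_i^0$, all of sign $\sgn m_i$, and that there are no others. Under (B) this is Lemma \ref{initial}.

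As long as opposite signs have not met, $\theta_k=d_k$ and no vortex disappears in $\om$. So the vortices follow the curves $y_i$. Suppose one of them reaches $\bo$ before $T^*$, so that $U_{d_k}\cdot\nu>0$ there, and survives. For a short time afterwards \eqref{law} reads
\begin{equation}\label{slide}
\dot a_k=U_{d_k}(a_k)+\lambda_k\frac{\alpha\nu-d_k\beta\nu^\perp}{\alpha^2+\beta^2},\qquad\lambda_k\ge0 .
\end{equation}
Its signed distance to $\bo$ then decreases at a positive rate, which is impossible in $\bar\om$. So it disappears on arrival. The limit is thus unique on $[0,T^*)$, and \eqref{conv} follows.

Extend $U_{\pm1}$ to smooth compactly supported fields, with flows $\Psi^\pm_t$. An initial point whose trajectory touches $\bo$ tangentially is a critical value of $(x,t)\mapsto\Psi^\pm_{-t}(x)$ on $\bo\times\mathbb R$. Such points form a null set by Sard's theorem. Pairs of initial points leading to a collision lie in the image of the smooth map $(x,t)\mapsto(\Psi^+_{-t}x,\Psi^-_{-t}x)$ from $\mathbb R^3$ to $\mathbb R^4$, which is null. So $T^*=\infty$ almost everywhere.

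For the last assertion, let $z_i$ be the equilibria, and let $\Delta_\ep(t)$ be the sum
\[
\Big\|\mu(t)-2\pi\sum m_i\delta_{z_i}\Big\|_{(C_c^2(\om))^*}+\Big\|\frac{e(t)}L-\pi\sum|m_i|b(z_i)\delta_{z_i}\Big\|_{(C^1(\bar\om))^*},
\]
where $i$ runs over the curves that never exit. Fix a small $\eta>0$ and take any sequence of solutions with $\Delta_\ep(0)\le\eta$. Its limit has exactly $|m_i|$ vortices, of sign $\sgn m_i$, starting near each $z_i$, and no others. By asymptotic stability and the decay of $e_*$, there is $T_\eta$, independent of the sequence, such that $\limsup_\ep\sup_{[T_\eta,2T_\eta]}\Delta_\ep\le\eta/2$. Arguing by contradiction, we find $\ep_\eta>0$ such that, for $\ep<\ep_\eta$ and every solution, $\Delta_\ep(t)\le\eta$ implies $\Delta_\ep\le\eta$ on $[t+T_\eta,t+2T_\eta]$. By iteration this holds on $[t+T_\eta,\infty)$. The given solutions satisfy $\Delta_\ep(t)\le\eta$ at some fixed large $t$ for small $\ep$. Since $\eta$ is arbitrary, the convergence is uniform on $[0,\infty)$.
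\end{proof}

\subsection{Bound pairs and boundary vortices}

The examples are obtained by shooting. We take $B=0$ and build $v$ from translates of $\mathsf v_\ep(z)=z/\sqrt{|z|^2+\ep^2}$ and its conjugate. Each family of data below is compact in $H^1$. We shift its solutions by a time so small that $e$ and $\mu$ change by at most $\ep$ in $L^1$, which makes them smooth up to $t=0$.

\begin{proof}[Proof of Theorem \ref{third}(1)]
\emph{Step 1: the possible limits.} Let $x_c$ be the collision point and $w=U_1(x_c)-U_{-1}(x_c)$. For well-prepared data, Theorem \ref{main} gives $e_*=0$ and two vortices $a_\pm$, equal to $y_\pm$ until $t_c$. Take $T$ close to $t_c$. On $[t_c,T]$ the derivative of $w\cdot(a_+-a_-)$ is at least $|w|^2/2$ where $a_+\ne a_-$, and vanishes a.e.\ elsewhere. So the vortices travel together with velocity $U_0$ on some interval $[t_c,t_1]$, and then either both disappear or stay apart until $T$. In the second case
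\[
a_\pm(T)=\Psi^\pm_{T-t_1}(a(t_1)),\qquad\text{where }\dot a=U_0(a),\quad a(t_c)=x_c .
\]
The function $g(t_1)=w\cdot(a_+-a_-)(T)$ has $g(T)=0$ and $g'=-|w|^2+O(T-t_c)<0$. Let $\vp$ be a cutoff in $\om$ equal to $1$ near all these trajectories, and set
\[
P_\ep(t)=\frac1{2\pi}\io x\,\vp\,\mu(t).
\]
Then $w\cdot P_\ep(T)$ tends to $g(t_1)$, or to $0$ if the pair has disappeared. It therefore suffices to find, for each $t_1\in[t_c,T)$, well-prepared data with $w\cdot P_\ep(T)\to g(t_1)$.

\emph{Step 2: a zero of $P_\ep$ forces annihilation.} Consider well-prepared data with $P_\ep(t_\ep)=0$ and $t_\ep\to t\le T$. Then $t\ge t_c$. Within $CL\ep^{2\gamma}$ of $t_\ep$ there is a calm time, at which $|P_\ep|\le L^2\ep^\gamma$ by \eqref{point}. Suppose that the pair survives past $t$. At these calm times the group of all cores has $E=2$, by Lemma \ref{density}, and $D=0$. Hence $N=2$. For $s$ near $1$ there are thus exactly two $s$-clusters, of degrees $1$ and $-1$. By Proposition \ref{structure}(1) their distance is $O(L^2\ep^\gamma)$. So $N_s\le2$ for a.e.\ $s$ and $N_s=0$ for $s<\gamma$, which contradicts $E=2$. Hence the pair has disappeared by time $t$, and $P_\ep(T)\to0$.

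\emph{Step 3: shooting.} Let $y_+^r$ be the integral curve of $U_1$ with $y_+^r(t_c)=x_c+rw^\perp$. For small $|r|$ and $t\in[0,T]$, the map $P^0(r,t)=y_+^r(t)-y_-(t)$ vanishes only at $(0,t_c)$, and this zero is nondegenerate. Let $P_\ep(r,t)$ correspond to the data $\mathsf v_\ep(x-y_+^r(0))\overline{\mathsf v_\ep(x-y_-(0))}$. It is continuous in $(r,t)$. By Theorem \ref{second}, we can let $r_\ep\to0$ so slowly that $|P_\ep-P^0|=o(|P^0|)$ uniformly on the sides $r=\pm r_\ep$. The same holds on the side $t=0$. Any choice of $r\in[-r_\ep,r_\ep]$ gives well-prepared data, and $w\cdot P_\ep(r_\ep,T)\to g(t_c)$.

Suppose that $\min_{|r|\le r_\ep}w\cdot P_\ep(r,T)\ge c>0$ along a subsequence. Then the linear homotopy from $P_\ep$ to $P^0$ does not vanish on the boundary of $[-r_\ep,r_\ep]\times[0,T]$, so $P_\ep$ has a zero inside. This contradicts Step 2. Hence $\limsup_\ep\min_rw\cdot P_\ep(r,T)\le0$. By the intermediate value theorem, every number in $(0,g(t_c)]$ is the limit of $w\cdot P_\ep(r,T)$ for a suitable $r=r(\ep)$.
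\end{proof}

\begin{proof}[Proof of Theorem \ref{third}(2)]
Let $x_0$ be the given boundary point, $\nu_0=\nu(x_0)$, and let $T$ be small. Consider the data
\[
\mathsf v_\ep(x-x_0+r\nu_0)\,\overline{\mathsf v_\ep(x-x_0-r\nu_0)},\qquad0\le r\le r_\ep\to0 .
\]
For any choice of $r$ we have $\omega(0)\le\pi b(x_0)\delta_{x_0}$, so $n\le1$ and $e_*=0$. The quantity $(\pi L)^{-1}\int_0^T\io e/b$ is continuous in $r$. It tends to $0$ for $r=0$, since the initial energy is then bounded. By Theorem \ref{second}, it tends to $T$ for $r=r_\ep$ if $r_\ep\to0$ slowly. Choose $r$ so that it equals $T/2$.

In the limit there is one vortex, with $a_1(0)=x_0$ and $T_1=T/2$. It disappears on $\bo$, by Theorem \ref{main}(3). By \eqref{slide} we cannot have $U_{d_1}(x_0)\cdot\nu_0>0$. Hence $U_{d_1}\cdot\nu<0$ near $x_0$. Had the vortex entered $\om$, it could not have returned to $\bo$ before time $T$. So it stays on $\bo$ throughout its life, and \eqref{slide} gives $\lambda_1>0$.
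\end{proof}

\end{document}
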